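\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Minimum $q$-ary trades and null designs\\ with arbitrary block dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Cho's conjecture that a nonzero null $t$-design on the $k$-dimensional
subspaces of $F_q^n$ has at least $\prod_{i=0}^t(1+q^i)$ nonzeros. For $t\ge1$,
the minimum is attained only by the signed generators of a cone over a
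hyperbolic quadric; this confirms Krotov's conjecture that a minimum
$\mathrm{T}_q(t,k,n)$ bitrade is unique. The values of the design may lie in any
abelian group in which multiplication by $q$ is injective, and this restriction
is necessary. For bitrades, the bound and the uniqueness hold for each of the two
trades separately. All these facts follow from a theorem on families of subspaces
in which no member can be singled out by $t$ incidences with points and
hyperplanes.
\end{abstract}

\section{Introduction}

In this paper, we find the smallest members of a wide class of families of
subspaces, defined by incidence conditions only, and use this to settle two
conjectures on minimum subspace trades.

The smallest nontrivial case shows the objects involved. A hyperbolic quadric in
the projective space $\mathrm{PG}(3,q)$ carries $2(q+1)$ lines, which form two
reguli. A point of the quadric is on one line of each regulus, and any other point
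is on none. In general, a \emph{$\mathrm{T}_q(t,k,n)$ bitrade} is a pair
$(T_0,T_1)$ of disjoint nonempty multisets (\emph{trades}) of $k$-dimensional
subspaces (\emph{blocks}) of $F_q^n$ such that each $t$-dimensional subspace lies
in equally many blocks of $T_0$ and of $T_1$. The bitrade is \emph{Steiner} if this
number never exceeds $1$. So the two reguli form a Steiner $\mathrm{T}_q(1,2,4)$
bitrade. Giving the blocks of $T_0$ the weight $1$ and those of $T_1$ the weight
$-1$, we get a function whose sum over the blocks through any subspace of dimension
at most $t$ is zero. A function with this property and arbitrary values is a
\emph{null $t$-design}. The feature of the example that we will exploit does not
involve the weights: no point is on exactly one of the $2(q+1)$ lines, and no plane
contains exactly one of them.

Bitrades and null designs describe how two subspace designs with the same
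parameters can differ. For subsets in place of subspaces, the least number of
nonzeros is $2^{t+1}$, by Frankl and Pach \cite{FP} and Hwang \cite{Hwang}. For
subspaces, James \cite[Ch.~18]{James} constructed a null $t$-design with $k=t+1$ and
\begin{equation}\label{eq:N}
 \prod_{i=0}^t(1+q^i)
\end{equation}
nonzeros; the construction lifts to all $k$ with $t<k<n-t$. Cho \cite{Cho98,Cho99}
proved that for $k=t+1$ it is the minimum real null design and is unique. Krotov,
Mogilnykh, and Potapov \cite{KMP} derived the value \eqref{eq:N} for Steiner
$\mathrm{T}_q(k-1,k,n)$ bitrades from a general theory of bitrades in
distance-regular graphs.

For $k>t+1$, Cho \cite{Cho98} conjectured that \eqref{eq:N} is still the least
number of nonzeros of a real null design. The closest result is due to Krotov
\cite{Kro17}: a $\mathrm{T}_q(t,k,n)$ bitrade has at least \eqref{eq:N} blocks
\emph{counted with multiplicities}. This gives the conjecture for functions with
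values $0,\pm1$. The weight-distribution argument used there estimates the sum of
the absolute values of an integer function, not the number of its nonzeros, and the
conjecture was left open for $t\ge2$ (see also \cite{Kro20}). In the same paper,
Krotov proved that a minimum bitrade is unique for $t=1$ and conjectured that it is
unique for larger $t$ too. Related modular problems are treated in \cite{AD,Kro20}
(characteristic dividing $q$) and by Tessler and Tzalik \cite{TT} (characteristic
dividing $q+1$).

We prove both conjectures for all $q$, $t$, $k$, $n$ (Theorem~\ref{th:main} and
Corollary~\ref{cor:trades}), with two additions. First, the reals can be replaced by
any abelian group in which multiplication by $q$ is injective. Second, in the real
case the positive values alone occupy at least half of \eqref{eq:N} blocks, and
equality for them already determines the design up to equivalence and scaling. The
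proof is an induction on $t$; a subspace analog of Hwang's induction \cite{Hwang}
was asked for in \cite{Kro17}. Passing to the blocks through a point is a standard
device, used for instance in \cite{TT}, and our Lemma~\ref{l:isolator} is the
familiar maximal-subspace argument for the bound of Bose and Burton \cite{BB}. The
new step is to average over points and hyperplanes together, in such a proportion
that all blocks contribute equally.

Section~\ref{s:general} contains the general theory. After the definitions
(Subsection~\ref{s:def}), we show in Subsection~\ref{s:null} that the support of a
null design is what we call a cohesive family (Theorem~\ref{th:null}). The size of a
cohesive family is bounded in Subsection~\ref{s:bound} (Theorem~\ref{th:bound}), and
the families meeting the bound are classified in Subsection~\ref{s:meet}
(Theorem~\ref{th:meet}). In Section~\ref{s:examples}, we recall the extremal example
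and two examples showing that our hypotheses cannot be dropped. In
Section~\ref{s:main}, we deduce the results on null designs and bitrades.

\section{General theory}\label{s:general}

\subsection{Basic definitions}\label{s:def}

Let $q$ be a power of a prime $p$, let $V=F_q^n$, and let $1\le k\le n$. We write
$X\le U$ for inclusion of subspaces and put
\[
 [m]=\frac{q^m-1}{q-1},\qquad M_t=\prod_{i=1}^t(1+q^i),\qquad d=t+1 .
\]
Thus $M_0=1$, and \eqref{eq:N} equals $2M_t$. All dimensions are vector-space
dimensions. A \emph{point} of a space is a subspace of dimension $1$, and a
\emph{hyperplane} is a subspace of codimension $1$. A \emph{line} consists of the
$q+1$ points in a subspace of dimension $2$, and a \emph{pencil} consists of the
$q+1$ hyperplanes containing a subspace of codimension $2$.

Let $\GG$ be an abelian group. For a function $f$ from the $k$-dimensional subspaces
of $V$ to $\GG$ and for subspaces $X,U\le V$, put
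\[
 f(X,U)=\sum_{Y:\ X\le Y\le U}f(Y).
\]
The function $f$ is a \emph{null $t$-design} if $f(X,V)=0$ whenever $\dim X\le t$.
If $t\le k$ and $\dim X=s\le t$, then the sum of $f(X',V)$ over the $t$-dimensional
$X'\ge X$ is $\gauss{k-s}{t-s}f(X,V)$. Hence, for a torsion-free group, it is enough
to require $f(X,V)=0$ for $\dim X=t$. In particular, for a $\mathrm{T}_q(t,k,n)$
bitrade with $t<k$, the difference of the multiplicity functions of $T_0$ and $T_1$
is a null $t$-design.

Let $\cS$ be a set of $k$-dimensional subspaces of $V$, called \emph{blocks}. Its
\emph{foundation} is the set of vectors $B=\bigcup_{Y\in\cS}Y$. The \emph{order} of a
pair $(X,U)$ of subspaces of $V$ is $\dim X+\codim U$, and
\[
 \cS[X,U]=\{Y\in\cS\mid X\le Y\le U\}
\]
is a \emph{section} of $\cS$ of that order. We call $\cS$ \emph{$t$-cohesive} if it
is nonempty and no section of order at most $t$ consists of exactly one block.
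Since
\begin{equation}\label{eq:sections}
 \bigl(\cS[X,U]\bigr)[X',U']=\cS[X+X',U\cap U'],
\end{equation}
a nonempty section of order $s\le t$ of a $t$-cohesive family is $(t-s)$-cohesive.
The sections $\cS[Y,V]$ and $\cS[0,Y]$, $Y\in\cS$, show that a $t$-cohesive family
can exist only if $t<k<n-t$.

Assume $t<k<n-t$. Take $R\le E\le V$ with $\dim R=k-d$ and $\dim E=k+d$, and a
quadratic form on $E/R$ that equals $x_1y_1+\dots+x_dy_d$ in some coordinates. The
set $\cH$ of all $k$-dimensional $Y$ such that $R\le Y\le E$ and the form vanishes on
$Y/R$ is called a \emph{hyperbolic family}. Two blocks are \emph{adjacent} if they
meet in dimension $k-1$. We use the following standard facts about the dual polar
graph $D_d(q)$ \cite[\S9.4]{BCN}:
\begin{itemize}
\item $|\cH|=2M_t$;
\item every $(k-1)$-dimensional subspace that contains $R$ and lies in a block of
$\cH$ lies in exactly two such blocks;
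\item the adjacency graph on $\cH$ is connected and bipartite.
\end{itemize}
The two parts are denoted by $\cH_0$ and $\cH_1$. The foundation of $\cH$ is the
preimage in $E$ of the set of zeros of the form. The form has $q^d+(q^d-1)q^{d-1}$
zeros, so the foundation has $q^{k+t}+q^k-q^{k-1}$ vectors.

\subsection{Supports of null designs}\label{s:null}

The definition of a null design mentions only the sections $\cS[X,V]$. The first
theorem shows that the other sections come for free.

\begin{theorem}\label{th:null}
Let $f$ be a null $t$-design with values in an abelian group without elements of
order $p$. Then $f(X,U)=0$ for every pair $(X,U)$ of order at most $t$. In
particular, if $f\ne0$, then the support of $f$ is $t$-cohesive.
\end{theorem}

\begin{proof}
We use induction on $\codim U$; the case $U=V$ is the definition. Let $U=U'\cap H$,
where $\codim U'=\codim U-1$ and $H$ is a hyperplane of $V$. A $k$-dimensional
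subspace has $[k-1]+q^{k-1}$ points in $H$ if it lies in $H$, and $[k-1]$ points in
$H$ otherwise. Summing over the points $P$ of $H$, we get
\[
 \sum_{P\le H}f(X+P,U')=[k-1]\,f(X,U')+q^{k-1}f(X,U).
\]
The pairs $(X+P,U')$ and $(X,U')$ have order at most $t$. By the induction
hypothesis, $q^{k-1}f(X,U)=0$, and hence $f(X,U)=0$.
\end{proof}

\subsection{The lower bound}\label{s:bound}

Let $\cS$ be a $t$-cohesive family with foundation $B$. An \emph{isolator} of a block
$Y_0$ is a subspace $A$ that is maximal by inclusion among the subspaces containing
$Y_0$ and no other block. Every block has an isolator, because $Y_0$ contains no other
block.

\begin{lemma}\label{l:isolator}
Let $A$ be an isolator of $Y_0$, and let $m=\codim A$. Then $m\ge t+1$ and
\begin{equation}\label{eq:outside}
 |B\setminus A|\ge(q^m-1)q^{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cS[0,A]=\{Y_0\}$, so $m>t$. Let $A_1,\dots,A_{[m]}$ be the subspaces that
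contain $A$ as a hyperplane. By the maximality of $A$, each $A_i$ contains a block
$Y_i\ne Y_0$. This block is not in $A$, so it has $q^k-q^{k-1}$ vectors in
$A_i\setminus A$. The sets $A_i\setminus A$ partition $V\setminus A$, and
\eqref{eq:outside} follows.
\end{proof}

We call the isolator $A$ \emph{tight} if $m=t+1$ and \eqref{eq:outside} is an
equality. In this case, in the notation of the proof,
\begin{equation}\label{eq:tight}
 B\cap(A_i\setminus A)=Y_i\setminus A,\qquad i=1,\dots,[d].
\end{equation}

To treat the two trades of a bitrade separately, we count blocks with weights. A
function $w:\cS\to[0,\infty)$ is a \emph{$t$-admissible weight} if every nonempty
section of order at most $t$ has total weight at least $1$. For example, the constant
$1/2$ is $t$-admissible on a $t$-cohesive family. The total weight of
$\cS'\subseteq\cS$ is denoted by $w(\cS')$.

\begin{theorem}\label{th:bound}
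Let $t\ge0$, let $\cS$ be a $t$-cohesive family with foundation $B$, and let $w$ be a
$t$-admissible weight on $\cS$. Then
\[
 w(\cS)\ge M_t,\qquad |\cS|\ge2M_t,\qquad |B|\ge q^{k+t}+q^k-q^{k-1}.
\]
If $t\ge1$ and one of these three inequalities is an equality, then all isolators of
all blocks are tight.
\end{theorem}

\begin{proof}
Let $Y_0$ be any block, $A$ any of its isolators, and $m=\codim A$. By
Lemma~\ref{l:isolator},
\[
 |B|\ge|Y_0|+|B\setminus A|\ge q^k+(q^{t+1}-1)q^{k-1},
\]
and equality throughout forces $A$ to be tight. This proves the claims about $B$. The
claims about $|\cS|$ are the case $w\equiv1/2$ of those about $w(\cS)$, which we prove
by induction on $t$.

For $t=0$, the family $\cS$ is its own section of order $0$, so $w(\cS)\ge1$. Let
$t\ge1$. By \eqref{eq:sections}, a nonempty section of order $1$ is $(t-1)$-cohesive,
and the restriction of $w$ to it is $(t-1)$-admissible. So its weight is at least
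$M_{t-1}$. This applies to $\cS[\langle v\rangle,V]$ for every $v\in B\setminus A$,
and to $\cS[0,H]$ for each of the $[m]$ hyperplanes $H\ge A$.

Consider a block $Y$ and put $j=\dim(Y+A)-\dim A$. Then $Y$ has $q^k-q^{k-j}$ vectors
outside $A$ and lies in $[m-j]$ hyperplanes $H\ge A$. The combination
\[
 q^{-k}(q^k-q^{k-j})+(q-1)q^{-m}[m-j]=1-q^{-m}
\]
of these two numbers does not depend on $j$. Multiplying by $w(Y)$ and summing over
all blocks, we obtain
\begin{align*}
 (1-q^{-m})\,w(\cS)
 &=q^{-k}\sum_{v\in B\setminus A}w\bigl(\cS[\langle v\rangle,V]\bigr)
   +(q-1)q^{-m}\sum_{H\ge A}w\bigl(\cS[0,H]\bigr)\\
 &\ge M_{t-1}\bigl(q^{-k}|B\setminus A|+1-q^{-m}\bigr)\\
 &\ge M_{t-1}(1-q^{-m})(q^{m-1}+1),
\end{align*}
where the last step is \eqref{eq:outside}. As $m\ge t+1$, this gives
$w(\cS)\ge(1+q^t)M_{t-1}=M_t$. If $w(\cS)=M_t$, then $m=t+1$ and \eqref{eq:outside} is
an equality; that is, $A$ is tight.
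\end{proof}

\subsection{Families that meet the bound}\label{s:meet}

We need the following well-known fact. For $t=1$, the count in its proof is also the
basis of the uniqueness argument in \cite{Kro17}.

\begin{lemma}\label{l:cover}
If proper subspaces $W_0,\dots,W_q$ cover a $k$-dimensional space $Y$, then they are
the $q+1$ hyperplanes of a pencil.
\end{lemma}

\begin{proof}
Fix $i$ and a hyperplane $W\ge W_i$ of $Y$. The other $q$ subspaces cover the
$(q-1)q^{k-1}$ vectors of $Y\setminus W$, and each of them has at most $(q-1)q^{k-2}$
vectors there. So each has exactly this many. Hence they are distinct hyperplanes,
and no two of them meet outside $W$. Since $i$ is arbitrary, all $q+1$ subspaces are
distinct hyperplanes. Thus $W=W_i$, and $W_j\cap W_l\le W_i$ for all distinct $i,j,l$.
\end{proof}

\begin{theorem}\label{th:meet}
Let $t\ge1$, and let $\cS$ be a $t$-cohesive family with foundation $B$. The following
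are equivalent.
\begin{itemize}
\item[\rm(a)] $|\cS|=2M_t$.
\item[\rm(b)] $w(\cS)=M_t$ for some $t$-admissible weight $w$.
\item[\rm(c)] $|B|=q^{k+t}+q^k-q^{k-1}$.
\item[\rm(d)] All isolators of all blocks are tight.
\item[\rm(e)] $\cS$ is a hyperbolic family.
\end{itemize}
\end{theorem}

\begin{proof}
By Subsection~\ref{s:def}, (e) implies (a) and (c). Taking $w\equiv1/2$, we see that
(a) implies (b). By Theorem~\ref{th:bound}, each of (b) and (c) implies (d). It remains
to deduce (e) from (d).

Fix a block $Y_0$ and an isolator $A$ of it. Let $A_i$ and $Y_i$, $i=1,\dots,[d]$, be
as in \eqref{eq:tight}, and put $W_i=Y_0\cap Y_i$. We will repeatedly use that a
subspace not contained in $A$ is spanned by its vectors outside $A$. If $Y$ is a block
and $A_i\le Y+A$, then $Y\cap A_i$ is not contained in $A$. So \eqref{eq:tight} gives
\begin{equation}\label{eq:inYi}
 Y\cap A_i\le Y_i\qquad\text{for every block $Y$ with }A_i\le Y+A.
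\end{equation}
In particular, $Y_0$ and $Y_i$ are the only blocks in $A_i$.

In Steps 1 and 2, $L$ is any subspace with $A\le L$ and $\dim L/A=2$, and
$I_L=\{i\mid A_i\le L\}$; so $|I_L|=q+1$. Any two indices belong to a common set $I_L$.
As $\codim L=t-1$, the family $\cS[0,L]$ is $1$-cohesive. Hence every vector of a block
in $L$ belongs to another block in $L$.

\medskip\noindent
\emph{Step 1: the subspaces $W_i$, $i\in I_L$, form a pencil of hyperplanes of $Y_0$.}
Let $v\in Y_0$, and let $Y\ne Y_0$ be a block with $v\in Y\le L$. Since $Y\not\le A$,
we have $A_i\le Y+A$ for some $i\in I_L$, and $v\in W_i$ by \eqref{eq:inYi}. So the
$q+1$ proper subspaces $W_i$, $i\in I_L$, cover $Y_0$, and Lemma~\ref{l:cover} applies.

Denote the intersection of this pencil by $W_L$. Note that $Y_i$ is adjacent to $Y_0$
and that $Y_i\cap A=W_i$, by comparing dimensions.

\medskip\noindent
\emph{Step 2: the span of $B$.}
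We first observe that
\begin{equation}\label{eq:through}
 \text{for $i\in I_L$, each $z\in Y_i\setminus A$ lies in a block $Y$ with $Y+A=L$.}
\end{equation}
Indeed, $z$ lies in a block $Y\le L$ other than $Y_i$. This block is not $Y_0$, so it
is not in $A_i$, while $A_i=A+\langle z\rangle\le Y+A$.

For such a block $Y$, the subspace $Y\cap A$ has dimension $k-2$ and, by
\eqref{eq:inYi}, lies in $W_i\le Y_0$. Hence $\dim(Y_0+Y)=k+2$. Further, for every
$j\in I_L$, the block $Y_j$ is spanned by $W_j$ and a vector of $Y\cap A_j$ outside $A$.
So $Y_j\le Y_0+Y$.

The points $(Y_0+Y_i)/Y_0$ of $V/Y_0$ are distinct, and we have shown that those with
$i\in I_L$ form a line. Therefore these $[d]$ points are all the points of a
$d$-dimensional subspace $E/Y_0$. Every block other than $Y_0$ is spanned by its
vectors outside $A$, and these belong to $\bigcup_iY_i$. So $E$ is the span of $B$; in
particular, it does not depend on $Y_0$.

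We have $\dim E=k+d$ and $E+A=V$, whence $E\cap A=Y_0$ and $E\cap A_i=Y_0+Y_i$. Now
\eqref{eq:tight} says that $B\cap(Y_0+Y_i)=Y_0\cup Y_i$. As $Y_0$ was arbitrary, we
conclude:
\begin{equation}\label{eq:two}
 \parbox{0.8\textwidth}{if a $(k+1)$-dimensional subspace of $E$ contains a block,
 then it contains exactly two blocks and meets $B$ in their union.}
\end{equation}

\noindent
\emph{Step 3: the common part of the blocks.}
By Step 1, the map $A_i/A\mapsto W_i$ is injective and takes each line of $V/A$ onto a
pencil. So its image is a projective subspace with $[d]$ points in the dual of $Y_0$.
In other words, the $W_i$ are all the hyperplanes of $Y_0$ containing a certain
subspace $R$ of dimension $k-d$.

Since $B=Y_0\cup\bigcup_iY_i$, we have $B+R=B$. If some block $Y$ did not contain $R$,
then $Y+R\subseteq B$ would contain a $(k+1)$-dimensional subspace through $Y$. This
contradicts \eqref{eq:two}, as no space is a union of two proper subspaces. Hence $R$
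lies in all blocks. Being the intersection of the $W_i$, it is the intersection of all
blocks, and does not depend on $Y_0$. Consequently, for every block $Y$, each hyperplane
of $Y$ containing $R$ lies in a second block.

\medskip\noindent
\emph{Step 4: there is a block $Y_\infty$ with $Y_\infty\cap Y_0=R$.}
Choose a block $Y$ with $\dim(Y\cap Y_0)$ as small as possible, and suppose that there
is $u\in(Y\cap Y_0)\setminus R$. Take a hyperplane $W$ of $Y$ with $R\le W$ and
$u\notin W$, and a block $Y'\ne Y$ containing $W$. Then $Y\cap Y'=W$.

If $v\in(Y'\cap Y_0)\setminus W$, then $u+v$ lies in $Y_0\subseteq B$ and in $Y+Y'$, but
neither in $Y$ nor in $Y'$. This is impossible by \eqref{eq:two}. So
$Y'\cap Y_0\le W\cap Y_0$, which is a proper subspace of $Y\cap Y_0$. This contradicts
the choice of $Y$.

\medskip\noindent
\emph{Step 5: the quadratic form.}
The blocks and the subspaces $A$, $E$, $W_i$ all contain $R$, so we may factor $R$ out
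and assume $R=0$, $k=d$, $E=Y_0\oplus Y_\infty$. For a nonzero $y\in Y_\infty$, let $i$
be the index with $A_i=A+\langle y\rangle$, and put $W(y)=W_i$. As $y\in B$, we have
$y\in Y_i$ by \eqref{eq:tight}. Therefore, for $x\in Y_0$,
\begin{equation}\label{eq:B}
 x+y\in B\iff x+y\in Y_i\iff x\in W(y).
\end{equation}
By Step 3, the map $\langle y\rangle\mapsto W(y)$ is a bijection from the points of
$Y_\infty$ to the hyperplanes of $Y_0$ that takes lines onto pencils. We claim that it
is induced by a linear map from $Y_\infty$ to the dual of $Y_0$.

We first check this on each line. Let $y,y'\in Y_\infty$ be independent, let
$L=A+\langle y,y'\rangle$, and choose $x\in W(y)\setminus W_L$. By \eqref{eq:through},
the vector $x+y$ lies in a block $Y$ with $Y+A=L$. Then $Y+Y_0=L\cap E$ contains $y'$,
so $x'+y'\in Y$ for some $x'\in Y_0$. Applying \eqref{eq:B} to the combinations of $x+y$
and $x'+y'$, we get
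\[
 ax+bx'\in W(ay+by')\qquad\text{for all }(a,b)\in F_q^2\setminus\{(0,0)\}.
\]
If $x'$ were in $W_L$, then $x$ would be in $W(y+y')\cap W(y)=W_L$, which is false. Thus
$x\in W(y)\setminus W_L$ and $x'\in W(y')\setminus W_L$, and so $x,x'$ form a basis of
$Y_0$ modulo $W_L$. Define linear functionals $\varphi,\varphi'$ on $Y_0$, vanishing on
$W_L$, by
\[
 \varphi(x)=\varphi'(x')=0,\qquad \varphi(x')=-1,\qquad \varphi'(x)=1.
\]
Then $W(ay+by')=W_L+\langle ax+bx'\rangle=\ker(a\varphi+b\varphi')$, as required.

If $d=2$, the claim is proved. If $d\ge3$, we use the fundamental theorem of projective
geometry \cite[Ch.~II]{Artin}: a bijection between the point sets of two spaces of the
same dimension $d\ge3$ that takes lines onto lines is induced by a semilinear bijection.
The associated field automorphism is trivial in our case, since on a line the map is
also induced by a linear one. The claim follows.

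So there is a nondegenerate bilinear form $\beta$ on $Y_0\times Y_\infty$ with
$W(y)=\{x\mid\beta(x,y)=0\}$ for all $y\ne0$. By \eqref{eq:B}, $B$ is the set of zeros of
the quadratic form $x+y\mapsto\beta(x,y)$ on $E$. In dual bases, this form is
$x_1y_1+\dots+x_dy_d$. Hence $\cS$ is contained in a hyperbolic family $\cH$. Finally,
$|\cS|\ge2M_t=|\cH|$ by Theorem~\ref{th:bound}, and so $\cS=\cH$.
\end{proof}

\section{Known examples}\label{s:examples}

The first example attains the bounds of Section~\ref{s:general}.

\begin{example}[\cite{James,Cho98,KMP,Kro17}]\label{x:hyp}
For a hyperbolic family $\cH$, let $h$ be the function that equals $1$ on $\cH_0$, $-1$
on $\cH_1$, and $0$ elsewhere. Then $h$ is a null $t$-design. Indeed, let $X$ be a
subspace of dimension at most $t$ that lies in a block of $\cH$. Then $\dim(X+R)\le k-1$,
and every block through $X$ has the same positive number of hyperplanes containing $X+R$.
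Each of these hyperplanes lies in one block of $\cH_0$ and one block of $\cH_1$. By
double counting, $X$ lies in equally many blocks of the two parts.

We call $(\cH_0,\cH_1)$ a \emph{hyperbolic bitrade}; each of its trades has $M_t$
blocks. All hyperbolic bitrades with given parameters are equivalent under
$\mathrm{GL}(V)$. The order of the trades is immaterial, because exchanging the
coordinates $x_1$ and $y_1$ takes some block to an adjacent one and so exchanges $\cH_0$
and $\cH_1$.
\end{example}

The next two examples show that the bound fails if $\GG$ has an element of order $p$,
or if the conditions on the subspaces of dimension less than $t$ are omitted.

\begin{example}[cf.\ \cite{AD,Kro20}]\label{x:p}
Let $1\le t<k<n$, and let $g\in\GG$ have order $p$. Take a $(k+1)$-dimensional subspace
$E$ and two $(k-t)$-dimensional subspaces $R_0,R_1\le E$ that meet in dimension $k-t-1$.
Let $\chi_i$ be the characteristic function of the set of hyperplanes of $E$ containing
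$R_i$. If $X\le E$ and $\dim X\le t$, then the number of hyperplanes of $E$ containing
$X+R_i$ is $[r]$ for some $r\ge1$, and $[r]\equiv1\pmod p$. So $(\chi_0-\chi_1)g$ is a
null $t$-design. It has only $2([t+1]-[t])=2q^t<2M_t$ nonzeros.
\end{example}

\begin{example}[\cite{TT}]\label{x:cycle}
Let $\GG$ be a field whose characteristic divides $q+1$, let $3\le k<n$, and let $t=k-1$.
The characteristic function $f$ of the set of hyperplanes of a $(k+1)$-dimensional
subspace satisfies $f(X,V)=0$ for all $X$ of dimension exactly $t$. It has only
$[k+1]<2M_t$ nonzeros.
\end{example}

\section{Minimum $q$-ary null designs and bitrades}\label{s:main}

For $t=0$, any two blocks with opposite values form a minimum null design. By
Theorem~\ref{th:null} and the observation after \eqref{eq:sections}, the groups considered
there admit no nonzero null $t$-designs unless $t<k<n-t$. The main theorem covers all the
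remaining parameters.

\begin{theorem}\label{th:main}
Let $q$ be a power of a prime $p$, let $1\le t<k<n-t$, and let $\GG$ be an abelian group
without elements of order $p$. Let $f$ be a nonzero null $t$-design on the $k$-dimensional
subspaces of $F_q^n$ with values in $\GG$.
\begin{itemize}
\item[\rm(i)] The function $f$ has at least $\prod_{i=0}^t(1+q^i)$ nonzeros.
\item[\rm(ii)] The subspaces on which $f$ is nonzero cover at least $q^{k+t}+q^k-q^{k-1}$
vectors.
\item[\rm(iii)] If $\GG=\mathbb{R}$, then $f$ is positive on at least
$\prod_{i=1}^t(1+q^i)$ subspaces and negative on at least $\prod_{i=1}^t(1+q^i)$ subspaces.
\end{itemize}
Any one of these bounds is attained if and only if there are a hyperbolic family $\cH$ and
a nonzero $g\in\GG$ such that $f$ equals $g$ on $\cH_0$, $-g$ on $\cH_1$, and $0$ elsewhere.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:null}, the support $\cS$ of $f$ is $t$-cohesive. So (i) and (ii) follow
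from Theorem~\ref{th:bound}.

Let $\GG=\mathbb{R}$. Put $w(Y)=1$ if $f(Y)>0$, and $w(Y)=0$ if $f(Y)<0$. By
Theorem~\ref{th:null}, the sum of $f$ over a nonempty section of $\cS$ of order at most $t$
is zero, so the section contains a block with a positive value. Thus $w$ is $t$-admissible,
and $w(\cS)\ge M_t$ by Theorem~\ref{th:bound}. The same argument applies to $-f$. This
proves (iii).

If one of the bounds is attained, then $\cS$ is a hyperbolic family $\cH$ by
Theorem~\ref{th:meet}. Let $Y,Y'\in\cH$ be adjacent, and let $X$ be a complement of $R$ in
$Y\cap Y'$. Then $\dim X=(k-1)-(k-d)=t$. A block of $\cH$ that contains $X$ contains
$X+R=Y\cap Y'$, so it is $Y$ or $Y'$. Hence $f(Y)+f(Y')=0$. Since the adjacency graph on
$\cH$ is connected and bipartite, $f$ has the stated form.

Conversely, by Example~\ref{x:hyp}, every function of this form is a null $t$-design, and
it attains all the bounds.
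\end{proof}

For $\GG=\mathbb{R}$, part (i) is Cho's conjecture. Applying part (iii) to the difference
of the multiplicity functions of two trades, we obtain Krotov's conjecture in a stronger
form.

\begin{corollary}\label{cor:trades}
Let $1\le t<k<n-t$. Each trade of a $\mathrm{T}_q(t,k,n)$ bitrade has at least
$\prod_{i=1}^t(1+q^i)$ distinct blocks. If one of the trades has exactly this many, then
the bitrade is obtained from a hyperbolic bitrade by repeating all blocks the same number
of times. In particular, a $\mathrm{T}_q(t,k,n)$ bitrade of minimum cardinality is unique up
to the action of $\mathrm{GL}(V)$.
\end{corollary}

\begin{remark}
Let $\Theta_0,\dots,\Theta_D$ be the eigenspaces of the Grassmann graph $J_q(n,k)$, in
decreasing order of the eigenvalues, where $D=\min(k,n-k)$. The real null $t$-designs are the
elements of $\Theta_{t+1}+\dots+\Theta_D$ (see, e.g., \cite[Lemma~1]{Kro17}). So
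Theorem~\ref{th:main} finds the functions of minimum support in each of these sums. The case
$t+1=k\le n/2$ is that of the least eigenvalue, treated in \cite{Cho98,Cho99,KMP}.
\end{remark}

\begin{remark}
Let $K$ be a field of characteristic different from $p$ in which all the numbers
$\gauss{k-s}{t-s}$, $0\le s<t$, are nonzero. By Subsection~\ref{s:def}, the $K$-valued null
$t$-designs form the code whose check matrix is the inclusion matrix of the $t$-dimensional
subspaces versus the $k$-dimensional ones. Theorem~\ref{th:main} gives the minimum distance of
this code and all its words of minimum weight.
\end{remark}

We end with two questions that the results above do not settle.

\begin{problem}[\cite{Kro17}]
Find the minimum cardinality of a Steiner $\mathrm{T}_q(t,k,n)$ bitrade for $k>t+1$.
\end{problem}

For such $k$ and $t\ge1$, we have $R\ne0$, and a hyperbolic bitrade is not Steiner. So, by
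Corollary~\ref{cor:trades}, the answer is strictly larger than \eqref{eq:N}.

\begin{problem}[conjectured in \cite{TT}]
Let $n=2k$, $t=k-1$, and let $K$ be a field whose characteristic divides $q+1$. Consider the
$K$-valued functions $f$ with $f(X,V)=0$ for all $X$ of dimension exactly $t$ that are not
linear combinations of functions of the type described in Example~\ref{x:cycle}. Is the least
number of nonzeros of such a function equal to \eqref{eq:N}?
\end{problem}

Theorem~\ref{th:main} gives the lower bound for those $f$ that also satisfy $f(X,V)=0$ for
$\dim X<t$.

\begin{thebibliography}{99}

\bibitem{AD}
S.~Adriaensen and L.~Denaux.
Small weight codewords of projective geometric codes.
\emph{J. Combin. Theory Ser. A} 180 (2021), 105395. arXiv:2003.10337.

\bibitem{Artin}
E.~Artin.
\emph{Geometric Algebra}. Interscience, New York, 1957.

\bibitem{BB}
R.~C. Bose and R.~C. Burton.
A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and
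the MacDonald codes.
\emph{J. Combin. Theory} 1 (1966), 96--104.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\emph{Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{Cho98}
S.~Cho.
Minimal null designs of subspace lattice over finite fields.
\emph{Linear Algebra Appl.} 282 (1998), 199--220.

\bibitem{Cho99}
S.~Cho.
On the support size of null designs of finite ranked posets.
\emph{Combinatorica} 19 (1999), 589--595.

\bibitem{FP}
P.~Frankl and J.~Pach.
On the number of sets in a null $t$-design.
\emph{European J. Combin.} 4 (1983), 21--23.

\bibitem{Hwang}
H.~L. Hwang.
On the structure of $(v,k,t)$ trades.
\emph{J. Statist. Plann. Inference} 13 (1986), 179--191.

\bibitem{James}
G.~D. James.
\emph{Representations of General Linear Groups}.
London Math. Soc. Lecture Note Ser. 94, Cambridge University Press, 1984.

\bibitem{Kro17}
D.~S. Krotov.
The minimum volume of subspace trades.
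\emph{Discrete Math.} 340 (2017), 2723--2731. arXiv:1512.02592.

\bibitem{Kro20}
D.~S. Krotov.
On minimal subspace $Z_p$-null designs.
arXiv:2012.00037, 2020.

\bibitem{KMP}
D.~S. Krotov, I.~Yu. Mogilnykh, and V.~N. Potapov.
To the theory of $q$-ary Steiner and other-type trades.
\emph{Discrete Math.} 339 (2016), 1150--1157. arXiv:1412.3792.

\bibitem{TT}
R.~J. Tessler and E.~Tzalik.
The structure of cycles in projective geometry over $\mathbb{F}_q$.
arXiv:2608.07683, 2026.

\end{thebibliography}

\end{document}
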